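# Which relativistic quantum systems can be localized causally?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a positive energy representation of the Poincaré group carries a covariant representation of the causal logic if and only if its mass operator has trivial kernel. Thus every massive particle, of any spin, carries one, and no massless particle does. We also determine all positive energy representations that can be localized causally on spacelike hyperplanes or on Cauchy surfaces. Among massless particles, only helicity $\pm\frac12$ qualifies. Finally, we show that spin $\frac12$ is the only spin for which a covariant representation of the causal logic allows arbitrarily sharp localization, and we list all covariant representations of the causal logic for the massive scalar boson.

## 1. Introduction

### Setting

Write $x=(x_0,\mathbf x)\in\mathbb R^4$ and $x\cdot y=x_0y_0-\mathbf x\cdot\mathbf y$. A set is *achronal* if no two of its points are timelike separated. Every achronal set lies in a maximal one. The maximal ones are the graphs $\Gamma_\tau=\{(\tau(\mathbf x),\mathbf x)\}$ of the 1-Lipschitz functions $\tau:\mathbb R^3\to\mathbb R$. A *Cauchy surface* is a maximal achronal set that meets every lightlike line. See [1, §2.2].

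Hilbert spaces are separable, and POVM means normalized positive operator valued measure. We use three notions of localization, following [1], [6] and [4] respectively.

* An *achronal localization* (AL) assigns a positive operator $T(\Delta)$ to every achronal Borel set $\Delta$, and is a POVM on every maximal achronal set.
* A *Cauchy localization* is defined on the Borel subsets of Cauchy surfaces, and is a POVM on every Cauchy surface.
* A *flat causal localization* is defined on the Borel subsets of spacelike hyperplanes, and is a POVM on every such hyperplane. In addition, for compact $\Delta$ and every spacelike hyperplane $\Sigma$,
$$T(\Delta)\le T(\Delta_\Sigma),\qquad \Delta_\Sigma=\{y\in\Sigma:(y-x)^2\ge0\text{ for some }x\in\Delta\}.\tag{CC}$$

Each kind restricts to the next (Lemma 2.1). Let $W$ be a unitary representation of $\mathbb R^4\rtimes SL(2,\mathbb C)$. A localization is *covariant* if $W(g)T(\Delta)W(g)^{-1}=T(g\cdot\Delta)$. It is *separated* if $\|T(\{0\}\times\Omega)\|=1$ for every nonempty open $\Omega\subset\mathbb R^3$.

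Write $x\perp y$ if $x\neq y$ and $(x-y)^2\le0$. The *causal logic* of Cegła and Jadczyk [13] is the lattice of Borel sets $M=M^{\perp\perp}$. A *representation of the causal logic* (RCL) is a normalized, $\sigma$-orthoadditive, positive operator valued map $F$ on this lattice. By [1, §5], the formula $F(\Delta^{\perp\perp})=T(\Delta)$ is a bijection between RCLs and ALs that preserves covariance. So every statement below about ALs is also a statement about RCLs.

### Previous results

Let $W^{m,j}$ be the irreducible representation of mass $m>0$ and spin $j$. Castrigiano [1] constructed covariant RCLs for $\int_M^\oplus W^{m,j}\,dm$, where $M$ has positive Lebesgue measure. He left definite mass open, and suggested that the massless scalar boson has no causal current.

Castrigiano, De Rosa and Moretti then obtained covariant RCLs for $W^{m,0}$ [2] and for $W^{m,1/2}$ [3]. To my knowledge these are the only elementary systems treated so far. The scalar construction uses the *causal kernels* introduced in [7] and studied in [5]. The spin $\frac12$ localization is separated. For the scalar boson, separatedness is stated as unknown in [3, §1].

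For massless particles, covariant flat causal localizations are known for helicity $\pm\frac12$ [4]. The classification in [4] concerns projection valued localizations, which are incompatible with positive energy. The Weinberg–Witten theorem [8] excludes covariant conserved currents with nonzero charge for helicity $|h|>\frac12$. It presupposes a current and does not exclude helicity $0$.

### New results

Write $W(a)=e^{ia\cdot P}$ for the translations. *Positive energy* means that the joint spectrum of $P$ lies in the closed forward cone.

**Theorem A.** *For a positive energy representation $W$ the following are equivalent.*

1. *$W$ has a covariant AL, equivalently a covariant RCL.*
2. *$W$ has an AL that is covariant under translations.*
3. *$\ker(P\cdot P)=\{0\}$.*

*In particular, $W^{m,j}$ has a covariant RCL for every $m>0$ and every $j$.*

A positive energy representation is the sum of a massive part, a massless part and a translation invariant part. The massless part is induced from a representation $\rho$ of the double cover of the Euclidean group of the plane. Let $E_\rho$ be the spectral measure, on $\mathbb R^2$, of the translations of that plane. On the range of $E_\rho(\{0\})$, the representation $\rho$ is a sum of characters, labelled by helicities. For an irreducible infinite spin representation, $E_\rho$ is carried by a circle.

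**Theorem B.** *For a positive energy representation $W$ the following are equivalent.*

1. *$W$ has a covariant Cauchy localization.*
2. *$W$ has a covariant flat causal localization.*
3. *$W$ has no nonzero translation invariant vector, no helicity other than $\pm\frac12$ occurs in it, and $E_\rho$ is absolutely continuous on $\mathbb R^2\setminus\{0\}$.*

*For the irreducible representations of helicity $\pm\frac12$, the covariant flat causal localization is unique.*

So (CC) alone rules out the massless scalar, the photon, the graviton and every infinite spin particle.

**Theorem C.** *If $j\ne\frac12$, every covariant AL of $W^{m,j}$ satisfies*
$$\lim_{R\to0}\|T(\{0\}\times\{|\mathbf x|\le R\})\|=0 .$$
*Together with [3], this shows that $W^{m,j}$ has a separated covariant AL if and only if $j=\frac12$.*

For the last result, choose units with $m=1$ and realize $W^{1,0}$ on $L^2(\nu)$, where $d\nu=d^3p/p_0$ on the mass shell. Define $s=s(p,q)\ge0$ by $\cosh s=p\cdot q$. Call a continuous function $g$ on $[0,\infty)$ *causal* if $g(0)=1$ and the kernel $(p_0+q_0)g(s)$ is positive semidefinite. Up to normalization, these kernels are the causal kernels of [5, 7].

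**Theorem D.** *The causal functions are exactly*
$$g_\mu(s)=\frac1{\cosh^2(s/2)\,\sinh s}\int_0^s\cosh(t/2)\Big(\int\cos(\lambda t)\,d\mu(\lambda)\Big)dt,$$
*where $\mu$ is a Borel probability measure on $[0,\infty)$. For each $\mu$ there is exactly one covariant AL $T_\mu$ of $W^{1,0}$ such that, for continuous $f$ with compact support,*
$$\langle f,T_\mu(\{0\}\times\Omega)f\rangle=\int_\Omega\frac{d^3x}{(2\pi)^3}\iint\overline{f(p)}f(q)\,e^{i(\mathbf q-\mathbf p)\cdot\mathbf x}\,\frac{p_0+q_0}2\,g_\mu(s)\,d\nu(p)\,d\nu(q).\tag{1}$$
*The map $\mu\mapsto T_\mu$ is an affine bijection onto the set of all covariant ALs of $W^{1,0}$.*

The bound $|g|\le g_{\delta_0}=\cosh^{-3}(s/2)$, proved in [5], is an immediate consequence.

The main new tool is Proposition 5.1. It turns (CC) into a nonunitary representation $\pi$ of $SL(2,\mathbb C)$ with the sharp bound $\|\pi(A)\|\le\|A\|$. The vectors that attain this bound turn out to be rigid.

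## 2. Preliminaries

Inner products are antilinear in the first argument. Put $G=SL(2,\mathbb C)$. Identify $x$ with the Hermitian matrix $x_0+\mathbf x\cdot\boldsymbol\sigma$, so that $A\cdot x=AxA^*$. The operator norm satisfies $\|A^{-1}\|=\|A\|$. Let $e_1,e_2$ be the standard basis of $\mathbb C^2$, and put
$$D_r=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix}\ (r>0),\qquad M_\theta=\begin{pmatrix}e^{i\theta}&0\\0&e^{-i\theta}\end{pmatrix},\qquad N_z=\begin{pmatrix}1&z\\0&1\end{pmatrix}.$$
Let $N=\{N_z:z\in\mathbb C\}$. Then $G=SU(2)\{D_r\}SU(2)=SU(2)\{D_r\}N$ and $D_rN_z=N_{r^2z}D_r$. The matrices $D_r$ and $D_{1/r}$ are conjugate under $SU(2)$.

The momenta $k_1=(1,0,0,0)$ and $k_0=(1,0,0,1)$ have stabilizers $L_1=SU(2)$ and $L_0=\{M_\theta N_z\}$. Let $m\in\{0,1\}$, and let $\rho$ be a unitary representation of $L_m$ on $\mathfrak h$. The representation $\operatorname{Ind}(k_m,\rho)$ acts on functions $f:G\to\mathfrak h$ with $f(A\ell)=\rho(\ell)^{-1}f(A)$ for $\ell\in L_m$. With $p=A\cdot k_m$ and $d\nu=d^3p/p_0$,
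$$\|f\|^2=\int\|f(A)\|^2d\nu(p),\qquad (W(a,B)f)(A)=e^{ia\cdot p}f(B^{-1}A).$$
Note that $(A\cdot k_0)_0=|Ae_1|^2$. Helicity $h$ corresponds to $\rho(M_\theta N_z)=e^{2ih\theta}$.

We use three standard facts.

**(F1) Wigner–Mackey theory** (see [10, Ch. 6, 7]). The massless part of a positive energy representation has the form $\operatorname{Ind}(k_0,\rho)$. The massive part is a countable direct sum of representations $\int^\oplus W^{m,j}d\mu(m)$, with finite Borel measures $\mu$ on $(0,\infty)$. Here $W^{1,j}$ is induced from the spin $j$ representation of $L_1$, and $W^{m,j}(a,A)=W^{1,j}(ma,A)$.

**(F2) Covariant dilation** [9]. Let $T_0$ be a POVM on $\mathbb R^3$ that is covariant under a unitary representation of $\mathbb R^3$ on $\mathcal H$. Then there is an isometry $V:\mathcal H\to L^2(\mathbb R^3,\mathcal K_0)$ that intertwines this representation with the translations and satisfies $T_0(\Omega)=V^*1_\Omega V$.

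**(F3) The Dirac equation** [11]. Let $\boldsymbol\alpha=\boldsymbol\sigma\oplus(-\boldsymbol\sigma)$ and $\beta=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Identify solutions of $i\partial_0\psi=(-i\boldsymbol\alpha\cdot\nabla+m\beta)\psi$ with their initial data in $L^2(\mathbb R^3,\mathbb C^4)$. They carry the unitary representation
$$(W^D_m(g)\psi)(x)=(A\oplus A^{*-1})\,\psi(g^{-1}\cdot x),\qquad g=(a,A).$$
Its positive energy part is $W^{m,1/2}$ for $m>0$, and the sum of the helicities $\pm\frac12$ for $m=0$. The current $J=(\psi^*\psi,\psi^*\boldsymbol\alpha\psi)$ is conserved, transforms as a vector field, and satisfies $J_0\ge|\mathbf J|$. Data in $C_c^\infty$ form a dense invariant subspace. They give smooth solutions supported in a set $\{|\mathbf x|\le R+|x_0|\}$.

**Lemma 2.1.** (a) *$\Gamma_\tau$ is a Cauchy surface if and only if $|\mathbf x|-|\tau(\mathbf x)|\to\infty$ as $|\mathbf x|\to\infty$.*

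(b) *An AL restricts to a Cauchy localization, and a Cauchy localization restricts to a flat causal localization.*

*Proof.* (a) Let $\Gamma_\tau$ be a Cauchy surface and $|\mathbf u|=1$. The functions $r\mapsto r\mp\tau(r\mathbf u)$ are nondecreasing on $\mathbb R$. They take every value $c$, because $\Gamma_\tau$ meets the line $\{(\pm(r-c),r\mathbf u):r\in\mathbb R\}$. So they tend to $\infty$ as $r\to\infty$. By monotonicity and compactness of the sphere, they do so uniformly in $\mathbf u$.

Conversely, the growth condition gives $t-\tau(\mathbf b+t\mathbf u)\to\pm\infty$ as $t\to\pm\infty$. So every lightlike line meets $\Gamma_\tau$.

(b) Only (CC) needs proof. The sets $\Delta$ and $\Sigma\setminus\Delta_\Sigma$ are disjoint and their union is achronal. A maximal achronal set containing this union agrees with $\Sigma$ outside a bounded set, so it is a Cauchy surface by (a). Hence $T(\Delta)+I-T(\Delta_\Sigma)\le I$. ∎

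Write $\Gamma_\tau(\Omega)$ for the part of $\Gamma_\tau$ above a Borel set $\Omega\subset\mathbb R^3$. The normalization of an AL gives the *exchange identity*
$$T(\Gamma_\tau(\Omega))=T(\Gamma_{\tau'}(\Omega))\qquad\text{if }\tau=\tau'\text{ outside }\Omega.\tag{2}$$

Covariant localizations of each kind pass to countable direct sums. They also pass to subrepresentations, by compression $T\mapsto V^*TV$ with an intertwining isometry $V$.

## 3. Existence

The massive case of the next proposition is due to [3]. We give a short proof that also covers $m=0$ and the measurability we need.

**Proposition 3.1.** *$W_0^D$ has a covariant Cauchy localization $T^D_0$, and $W_1^D$ has a covariant AL $T_1^D$. Both assign multiplication by $1_\Omega$ to $\{0\}\times\Omega$. For each achronal Borel set $\Delta$, the map $r\mapsto T^D_1(r\Delta)$ is weakly Borel on $(0,\infty)$.*

*Proof.* For $\psi\in C_c^\infty$ define the flux
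$$\mathcal F_\psi(\Gamma_\tau(\Omega))=\int_\Omega\big[J_0(\tau(\mathbf x),\mathbf x)-\mathbf J(\tau(\mathbf x),\mathbf x)\cdot\nabla\tau(\mathbf x)\big]d^3x.\tag{3}$$
The integrand is nonnegative. The flux depends only on the set $\Gamma_\tau(\Omega)$, since $\nabla\tau=\nabla\tau'$ almost everywhere on $\{\tau=\tau'\}$.

The flux is the integral of the 3-form $\iota_Jd^4x$ over the graph. A Poincaré transformation maps one graph onto another and induces a bi-Lipschitz map of the parameter space $\mathbb R^3$. This map has positive Jacobian: for a boost of rapidity $\chi$ along the third axis, the Jacobian is $\cosh\chi+\sinh\chi\,\partial_3\tau$. So the change of variables formula gives $\mathcal F_{W^D_m(g)\psi}(g\cdot\Delta)=\mathcal F_\psi(\Delta)$.

Let $\Gamma_\tau$ be a Cauchy surface. By Lemma 2.1(a), the vector field $\mathbf Y(\mathbf x)=\int_0^{\tau(\mathbf x)}\mathbf J(t,\mathbf x)\,dt$ is Lipschitz with compact support. Conservation of $J$ gives, almost everywhere,
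$$\operatorname{div}\mathbf Y=\mathbf J(\tau,\mathbf x)\cdot\nabla\tau-J_0(\tau,\mathbf x)+J_0(0,\mathbf x).$$
Integration yields $\mathcal F_\psi(\Gamma_\tau)=\|\psi\|^2$. So $\langle\psi,T_m^D(\Delta)\psi\rangle=\mathcal F_\psi(\Delta)$ defines a covariant Cauchy localization for $m=0,1$. Countable additivity extends from $C_c^\infty$ to all vectors because $0\le T^D_m\le I$.

Now let $m=1$ and let $\tau$ be any 1-Lipschitz function. The graph of $\max(-R,\min(\tau,R))$ is a Cauchy surface. Hence
$$\|\psi\|^2-\mathcal F_\psi(\Gamma_\tau(\{|\tau|<R\}))=\int_{\{\tau\ge R\}}|\psi(R,\mathbf x)|^2d^3x+\int_{\{\tau\le-R\}}|\psi(-R,\mathbf x)|^2d^3x.\tag{4}$$
Both domains on the right lie in $\{|\mathbf x|\ge R-|\tau(0)|\}$.

The solution $\psi$ is a sum of two terms $e^{\mp it\omega}\varphi_\pm$, where $\omega(\mathbf p)=\sqrt{1+|\mathbf p|^2}$. For a unit vector $\varphi$, the distribution of $\mathbf x/t$ in the state $e^{-it\omega}\varphi$ has characteristic function
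$$\int\overline{\hat\varphi(\mathbf p+\mathbf k/t)}\,\hat\varphi(\mathbf p)\,e^{it[\omega(\mathbf p+\mathbf k/t)-\omega(\mathbf p)]}d^3p\ \longrightarrow\ \int|\hat\varphi|^2e^{i\mathbf k\cdot\nabla\omega}d^3p\qquad(|t|\to\infty).$$
By Lévy's continuity theorem, this distribution converges weakly to a measure carried by the open unit ball. Hence the right side of (4) tends to $0$ as $R\to\infty$. So $\mathcal F_\psi(\Gamma_\tau)=\|\psi\|^2$, and (3) defines an AL.

Finally, $\mathcal F_\psi(r\Gamma_\tau(\Omega))$ is $r^3$ times the integral (3) with $J$ evaluated at $(r\tau(\mathbf x),r\mathbf x)$. This is Borel in $r$ by Tonelli's theorem. Polarization and density give weak measurability. ∎

Let $\operatorname{Reg}_L^\infty$ denote the countably infinite multiple of the regular representation of a group $L$.

**Proposition 3.2.** *Let $m\in\{0,1\}$. Suppose that $\operatorname{Ind}(k_m,\rho_0)$ has a covariant localization for one nonzero $\rho_0$. Then $\operatorname{Ind}(k_m,\rho)$ has one of the same kind for every subrepresentation $\rho$ of $\operatorname{Reg}^\infty_{L_m}$.*

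*Proof.* Let $U$ be a unitary representation of $G$, regarded as a Poincaré representation with trivial translations. If $T$ is covariant for $W$, then $T\otimes I$ is covariant for $W\otimes U$. Multiplying $f(A)$ by $I\otimes U(A)^{-1}$ gives
$$\operatorname{Ind}(k_m,\rho_0)\otimes U\cong\operatorname{Ind}(k_m,\rho_0\otimes U|_{L_m}).$$
Take $U=\operatorname{Reg}_G^\infty$. Its restriction to the closed subgroup $L_m$ is equivalent to $\operatorname{Reg}_{L_m}^\infty$. By Fell's absorption principle, so is $\rho_0\otimes U|_{L_m}$. Now compress. ∎

**Proof of (3)⇒(1) in Theorem A.** By Proposition 3.1 and (F3), $W^{1,1/2}$ has a covariant AL. Every spin occurs in the regular representation of $SU(2)$. So Proposition 3.2 gives a covariant AL $T_j$ of $W^{1,j}$ for every $j$.

Then $\Delta\mapsto T_j(m\Delta)$ is a covariant AL of $W^{m,j}$. It is weakly Borel in $m$, because $T_j$ is a compression of $T_1^D\otimes I$. Hence $\int^\oplus T_j(m\Delta)\,d\mu(m)$ is a covariant AL of $\int^\oplus W^{m,j}d\mu(m)$. Condition (3) says that $W$ equals its massive part, so (F1) completes the proof. ∎

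**Proof of (3)⇒(1) in Theorem B.** The massive part has just been treated. Helicities $\pm\frac12$ are covered by Proposition 3.1 and (F3). It remains to treat $\operatorname{Ind}(k_0,\rho)$ with $E_\rho$ absolutely continuous on all of $\mathbb R^2$. In that case $\rho|_N\subset\operatorname{Reg}_N^\infty$ by the spectral theorem. Since $L_0/N$ is compact,
$$\rho\subset\rho\otimes L^2(L_0/N)\cong\operatorname{Ind}_N^{L_0}(\rho|_N)\subset\operatorname{Ind}_N^{L_0}\operatorname{Reg}_N^\infty\cong\operatorname{Reg}_{L_0}^\infty .$$
Apply Proposition 3.2 with $\rho_0$ of helicity $\frac12$. ∎

## 4. Massless systems have no achronal localization

In Theorem A, (1)⇒(2) is trivial, so only one implication remains.

**Proof of (2)⇒(3) in Theorem A.** Compress to $\ker(P\cdot P)$. We may then assume $P_0=|\mathbf P|$, and must show that $\mathcal H=\{0\}$.

Apply (F2) to $T(\{0\}\times\cdot)$. The isometry $V$ intertwines the spatial momenta, so it intertwines $e^{-itP_0}$ with $U_t=e^{-it|\mathbf p|}$. By covariance under time translations,
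$$\langle\psi,T(\{t\}\times\Omega)\psi\rangle=\|1_\Omega U_tV\psi\|^2 .$$
Let $\tau(\mathbf x)=c+|\mathbf x|$, whose graph is a light cone. The exchange identity (2), applied to $\min(\tau,t)$ and the constant $t$, gives
$$T(\Gamma_\tau(\{|\mathbf x|\le t-c\}))=T(\{t\}\times\{|\mathbf x|\le t-c\}).$$
As $t\to\infty$, the left side increases to $T(\Gamma_\tau)=I$. Hence
$$\lim_{t\to\infty}\|1_{\{|\mathbf x|\le t-c\}}U_tV\psi\|=\|\psi\|\qquad\text{for every }c.\tag{5}$$

On the other hand, let $\hat\varphi$ be smooth with compact support in $\mathbb R^3\setminus\{0\}$, and put $\mathbf v=\mathbf p/|\mathbf p|$. On such vectors $U_t^*\mathbf xU_t=\mathbf x+t\mathbf v$. Since $|\mathbf v|=1$,
$$U_t^*(|\mathbf x|^2-t^2)U_t\varphi=|\mathbf x|^2\varphi+t(\mathbf x\cdot\mathbf v+\mathbf v\cdot\mathbf x)\varphi .$$
This vector has norm at most $C_\varphi t$ for $t\ge1$. If $1\le c\le t$, then $t^2-|\mathbf x|^2\ge ct$ on $\{|\mathbf x|\le t-c\}$. Therefore
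$$\sup_{t\ge c}\|1_{\{|\mathbf x|\le t-c\}}U_t\varphi\|\le C_\varphi/c .$$
By density, the left side tends to $0$ as $c\to\infty$ for every $\varphi\in L^2(\mathbb R^3,\mathcal K_0)$. Taking $\varphi=V\psi$ and comparing with (5) gives $\psi=0$. ∎

## 5. The Lorentz representation of a causal localization

Let $W=\operatorname{Ind}(k_m,\rho)$ with $m\in\{0,1\}$. Let $\mathcal D$ be the dense invariant subspace of continuous $f$ whose support is compact modulo $L_m$. Put $\Sigma_0=\{x_0=0\}$.

**Proposition 5.1.** *Let $T$ be a covariant flat causal localization of $W$. There are a Hilbert space $\mathcal K$, a strongly continuous representation $\pi$ of $G$ on $\mathcal K$, and an isometry $v:\mathfrak h\to\mathcal K$ such that*
$$\|\pi(A)\|\le\|A\|,\qquad\pi(\ell)v=v\rho(\ell)\ \ (\ell\in L_m),\qquad\|\pi(A)v\xi\|^2=(A\cdot k_m)_0\|\xi\|^2 .\tag{6}$$
*The map $\Phi:\mathcal D\to\mathcal K$, $\Phi f=\int\pi(A)vf(A)\,d\nu$, has dense range and satisfies $\Phi W(B)=\pi(B)\Phi$ for $B\in G$. On the hyperplane $a+B^{-1}\cdot\Sigma_0$, the measure $\langle f,T(\cdot)f\rangle$ has the continuous density*
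$$x\mapsto(2\pi)^{-3}\|\Phi W(B)W(-x)f\|^2\tag{7}$$
*with respect to the induced volume.*

*Proof. Step 1: densities.* Choose a Borel section $p\mapsto A_p$ with $A_p\cdot k_m=p$. Identify $\mathcal H$ with $L^2(\mathbb R^3,\mathfrak h)$ by $f\mapsto p_0^{-1/2}f(A_p)$. Let $V$ be the isometry given by (F2) for $T$ on $\Sigma_0$. It intertwines the momenta, so in momentum space it is multiplication by a strongly Borel field of isometries $V(p):\mathfrak h\to\mathcal K_0$.

Put $u(A_p\ell)=p_0^{1/2}V(p)\rho(\ell)$. Then
$$u(A\ell)=u(A)\rho(\ell),\qquad\|u(A)\xi\|^2=(A\cdot k_m)_0\|\xi\|^2.\tag{8}$$
Define $\Phi f=\int u(A)f(A)\,d\nu$ for $f\in\mathcal D$. Fourier inversion gives $(Vf)(\mathbf x)=(2\pi)^{-3/2}\Phi W(-x)f$ for $x=(0,\mathbf x)$. This is (7) for $a=0$ and $B=I$, and covariance gives (7) in general. Continuity follows from dominated convergence.

*Step 2: the norm bound.* We claim that
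$$\|\Phi W(B)f\|\le\|B\|\,\|\Phi f\|.\tag{9}$$
If $B\in SU(2)$, then $B^{-1}\cdot\Sigma_0=\Sigma_0$. The continuous densities (7) for $B$ and for $I$ must agree at $0$, so (9) holds with equality.

Now let $B=D_r$ with $r^2=e^\chi$, so that $\|B\|^2=e^{|\chi|}$. The set
$$\Delta=\{(-t\sinh\chi,\,y_1,\,y_2,\,t\cosh\chi):0\le y_1,y_2\le\delta,\ 0\le t\le\delta^2\}$$
lies in $B^{-1}\cdot\Sigma_0$ and has volume $\delta^4$. The set $\Delta_{\Sigma_0}$ is the union of the balls of radius $t|\sinh\chi|$ about the points $(y_1,y_2,t\cosh\chi)$. It is contained in the box
$$\big[-\delta^2|\sinh\chi|,\ \delta+\delta^2|\sinh\chi|\big]^2\times\big[0,e^{|\chi|}\delta^2\big],$$
which has volume $e^{|\chi|}\delta^4(1+O(\delta))$. Apply (CC) and (7), divide by $\delta^4$, and let $\delta\to0$. This proves (9) for $D_r$. The decomposition $G=SU(2)\{D_r\}SU(2)$ gives the general case.

Let $\mathcal K$ be the closure of $\Phi\mathcal D$. By (9), the formula $\pi(B)\Phi f=\Phi W(B)f$ defines a representation on $\mathcal K$ with $\|\pi(B)\|\le\|B\|$. It is strongly continuous on $\Phi\mathcal D$ by dominated convergence, and hence on $\mathcal K$.

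*Step 3: the map $v$.* For $y\perp\mathcal K$ we have $\int\langle u(A)^*y,f(A)\rangle d\nu=0$ for all $f\in\mathcal D$. By separability, $u(A)\mathfrak h\subset\mathcal K$ for almost every $A$. By invariance of $\nu$,
$$\int\pi(B)u(A)f(A)\,d\nu=\int u(BA)f(A)\,d\nu\qquad(f\in\mathcal D).$$
So for each $B$ we have $\pi(B)u(A)=u(BA)$ for almost every $A$.

By Fubini's theorem there is $A_0$ with $u(A_0)\mathfrak h\subset\mathcal K$ and $\pi(B)u(A_0)=u(BA_0)$ for almost every $B$. Put $v=\pi(A_0)^{-1}u(A_0)$. Then $u(A)=\pi(A)v$ almost everywhere. Now (8) and the continuity of $\pi$ give the last two identities in (6). ∎

## 6. Rigidity and the proof of Theorem B

Let $\pi$ be any strongly continuous representation of $G$ on a Hilbert space $\mathcal K$ with $\|\pi(A)\|\le\|A\|$. It is unitary on $SU(2)$. Call $y\in\mathcal K$ *extremal* if $\|\pi(D_r)y\|=r\|y\|$ for all $r>0$.

The operator $r^2-\pi(D_r)^*\pi(D_r)$ is nonnegative for $r\ge1$. It is nonpositive for $r\le1$, because then $\|\pi(D_r)^{-1}\|\le1/r$. So $y$ is extremal if and only if
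$$\pi(D_r)^*\pi(D_r)y=r^2y\qquad\text{for all }r>0.\tag{10}$$
In particular, the extremal vectors form a closed subspace. It is invariant under $\pi(D_r)$ and $\pi(M_\theta)$.

**Lemma 6.1.** *Let $y$ be an extremal unit vector that is fixed by $\pi(N)$ and satisfies $\pi(M_\theta)y=e^{i\kappa\theta}y$ with $\kappa\in\mathbb Z$. Define $w:\mathbb C^2\to\mathcal K$ by $w(Ae_1)=\pi(A)y$ and $w(0)=0$. Then either $\kappa=1$ and $w$ is a linear isometry, or $\kappa=-1$ and $w$ is an antilinear isometry. The orthogonal projection onto $w(\mathbb C^2)$ commutes with $\pi$.*

*Proof.* The map $w$ is well defined because $N$ is the stabilizer of $e_1$. The decomposition $G=SU(2)\{D_r\}N$ gives $\|w(\zeta)\|=|\zeta|$, so $w$ is continuous on all of $\mathbb C^2$. Moreover,
$$\pi(A)w(\zeta)=w(A\zeta),\qquad w(e^{i\theta}\zeta)=e^{i\kappa\theta}w(\zeta).$$
The kernel $c(\zeta,\eta)=\langle w(\zeta),w(\eta)\rangle$ is $SU(2)$-invariant. For $a>0$ the vector $w(ae_1)$ is extremal, so (10) gives
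$$c(rae_1,D_r\eta)=r^2c(ae_1,\eta).\tag{11}$$

By (11) with $r=1/\varepsilon$,
$$\varepsilon^{-2}c(\varepsilon ae_1,\varepsilon\eta)=c\big(ae_1,(\eta_1,\varepsilon^2\eta_2)\big)\longrightarrow c(ae_1,\eta_1e_1)\qquad(\varepsilon\downarrow0).$$
Let $\Pi_\zeta$ be the orthogonal projection onto $\mathbb C\zeta$. By $SU(2)$-invariance and Hermitian symmetry, for nonzero $\zeta,\eta$,
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-2}c(\varepsilon\zeta,\varepsilon\eta)=c(\zeta,\Pi_\zeta\eta)=c(\Pi_\eta\zeta,\eta).\tag{12}$$

Put $\phi(t)=c(e_1,te_1)/t$ for $t>0$. By (11), $c(a\zeta,b\zeta)=ab\,\phi(b/a)$ for $|\zeta|=1$ and $a,b>0$. Take $\zeta=e_1$ and $\eta=(b,b')$ with $b>0$. The second equality in (12) becomes
$$\phi(b)=\phi(b+|b'|^2/b).$$
Since $b'$ is arbitrary, $\phi$ is constant, equal to $\phi(1)=1$. It follows that $\|w(t\zeta)-tw(\zeta)\|^2=0$ for $t>0$. So the limit in (12) equals $c(\zeta,\eta)$, and
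$$c(\zeta,\eta)=|z|\,(z/|z|)^\kappa,\qquad z=\langle\zeta,\eta\rangle,\tag{13}$$
with value $0$ when $z=0$.

If $\kappa=0$, take $\zeta_l=(\cos\frac{l\pi}4,\sin\frac{l\pi}4)$. Then (13) gives
$$\Big\|\sum_{l=0}^3(-1)^lw(\zeta_l)\Big\|^2=4-4\sqrt2<0,$$
which is impossible.

If $|\kappa|\ge2$, put $\theta=\pi/(2|\kappa|)$ and take the vectors $(1,0)$, $(1,1)/\sqrt2$ and $(1,e^{2i\theta})/\sqrt2$. By (13), their images under $w$ have Gram determinant
$$\cos\theta\cos\kappa\theta-\cos^2\theta=-\cos^2\theta<0,$$
which is also impossible.

So $\kappa=\pm1$, and (13) says that $w$ is a linear or antilinear isometry, respectively.

The space $Z=w(\mathbb C^2)$ is $\pi$-invariant. By (10) and conjugation in $SU(2)$, both $w(e_1)$ and $w(e_2)$ are eigenvectors of $\pi(D_r)^*\pi(D_r)$. Since $\pi(D_r)Z=Z$, we get $\pi(D_r)^*Z\subset Z$. Hence $\pi(A)^*Z\subset Z$ for all $A\in G$, which proves the last claim. ∎

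**Completion of the proof of Theorem B.** Lemma 2.1 gives (1)⇒(2). Assume (2). By (F2) there is no nonzero translation invariant vector. Compress to the massless part $\operatorname{Ind}(k_0,\rho)$ and apply Proposition 5.1. We obtain
$$\|\pi(A)v\xi\|=|Ae_1|\,\|\xi\|.\tag{14}$$

If $\xi\in\mathfrak h$ is a unit vector of helicity $h$, then $y=v\xi$ satisfies the hypotheses of Lemma 6.1 with $\kappa=2h$. So $h=\pm\frac12$.

Next let $S\subset G$ be the upper triangular group, and let $\mathcal K_S$ be the closed span of $\pi(S)v\mathfrak h$. This space is $\pi(S)$-invariant. By (14) its generating vectors are extremal, so all its vectors are. Thus $r^{-1}\pi(D_rM_\theta)$ is unitary on $\mathcal K_S$. For $y\in\mathcal K_S$,
$$\|\pi(N_z)y\|=r^{-1}\|\pi(D_rN_z)y\|=r^{-1}\|\pi(N_{r^2z})\pi(D_r)y\|\le\|N_{r^2z}\|\,\|y\|.$$
Let $r\to0$. Then $\pi(N_z)$ and its inverse are contractions on $\mathcal K_S$, so $\pi|_N$ is unitary there.

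Let $E$ be the spectral measure of this unitary representation, on $\mathbb R^2\cong\mathbb C$. The unitary $r^{-1}\pi(D_rM_\theta)$ conjugates $\pi(N_z)$ into $\pi(N_{r^2e^{2i\theta}z})$. So the family of $E$-null sets is invariant under multiplication by $\mathbb C^\times$. A finite quasi-invariant measure on the group $\mathbb C^\times$ is absolutely continuous with respect to Haar measure. Hence $E$ is absolutely continuous on $\mathbb C\setminus\{0\}$. By (6), $E_\rho=v^*Ev$, and (3) follows.

Finally, let $W$ be irreducible of helicity $\pm\frac12$. Then (13) determines all inner products of the vectors $\pi(A)v\xi$. By (7), these determine $T$. ∎

## 7. Currents and the proof of Theorem C

The papers [2, 3] pass from currents to localizations. We need the opposite direction, which follows from Cauchy's tetrahedron argument in continuum mechanics.

**Lemma 7.1.** *Let $T$ be a covariant AL of $W^{1,j}$, with $\mathcal K,\pi,v,\Phi$ as in Proposition 5.1. There is a linear map $Q$ from $\mathbb R^4$ to the bounded self-adjoint operators on $\mathcal K$ such that*
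$$Q(A^{-1}\cdot k_1)=\pi(A)^*\pi(A),\qquad\pi(A)^*Q(A\cdot n)\pi(A)=Q(n).\tag{15}$$
*For $f\in\mathcal D$, the smooth vector field $J_f$ defined by*
$$n\cdot J_f(x)=(2\pi)^{-3}\langle\Phi W(-x)f,\,Q(n)\,\Phi W(-x)f\rangle\tag{16}$$
*is conserved.*

*Proof.* On the open forward cone define $Q(tA^{-1}\cdot k_1)=t\,\pi(A)^*\pi(A)$ for $t>0$. This is well defined because $\pi$ is unitary on $SU(2)$, and it satisfies (15).

For $|\mathbf b|<1$, the hyperplane $x_0=c+\mathbf b\cdot\mathbf x$ has unit normal $(1,\mathbf b)/\sqrt{1-|\mathbf b|^2}$ and volume element $\sqrt{1-|\mathbf b|^2}\,d^3x$. By (7), the density of $\langle f,T(\cdot)f\rangle$ on it with respect to $d^3x$ is the right side of (16) with $n=(1,\mathbf b)$.

Let $\mathbf b_1,\dots,\mathbf b_4$ be the vertices of a tetrahedron in the open unit ball, and let $\mathbf b_0$ be an interior point of it. Put
$$\tau_\varepsilon(\mathbf x)=\max\Big(\mathbf b_0\cdot\mathbf x,\ \min_{1\le i\le4}(\varepsilon+\mathbf b_i\cdot\mathbf x)\Big).$$
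The set $\Omega=\{\tau_1>\mathbf b_0\cdot\mathbf x\}$ is a bounded tetrahedron. Partition it into pieces $\Omega_i$ on which $\tau_1=1+\mathbf b_i\cdot\mathbf x$, and put $t_i=|\Omega_i|/|\Omega|$. The gradient of the compactly supported function $\tau_1-\mathbf b_0\cdot\mathbf x$ has integral zero. So $\mathbf b_0=\sum_it_i\mathbf b_i$, and the $t_i$ are the barycentric coordinates of $\mathbf b_0$.

Apply the exchange identity (2) to $\tau_\varepsilon$ and $\mathbf b_0\cdot\mathbf x$, which agree outside $\varepsilon\Omega$. Take the expectation in $f$, divide by $\varepsilon^3|\Omega|$, and let $\varepsilon\to0$. Since $\Phi\mathcal D$ is dense, we get
$$Q(1,\mathbf b_0)=\sum_it_i\,Q(1,\mathbf b_i).$$
Thus $Q(1,\cdot)$ is locally affine, hence affine, on the ball. By homogeneity, $Q$ extends to a linear map on $\mathbb R^4$, and (15) persists.

The same exchange identity now says that $J_f$ has zero total flux out of the 4-simplex enclosed between the two graphs. Apply the divergence theorem, divide by the volume of the simplex, and let $\varepsilon\to0$. This gives $\operatorname{div}J_f(0)=0$. Replacing $f$ by its translates gives conservation everywhere. ∎

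**Proof of Theorem C.** By scaling we may take $m=1$. Let $j\ne\frac12$. Put $Q_-=Q(\operatorname{diag}(1,0))$ and $Q_+=Q(\operatorname{diag}(0,1))$. By (15),
$$\pi(D_r)^*\pi(D_r)=r^2Q_++r^{-2}Q_-,\qquad Q_-\pi(D_r)=r^{-2}\pi(D_{1/r})^*Q_-.\tag{17}$$

*Step 1: $r^{-1}\pi(D_r)\to0$ weakly as $r\to\infty$.* The argument follows the pattern of the Howe–Moore theorem [12]. If the claim fails, there are $y_0\in\mathcal K$ and $r_l\to\infty$ such that the bounded sequence $r_l^{-1}\pi(D_{r_l})y_0$ converges weakly to some $y\ne0$.

The vector $y$ is fixed by $\pi(N)$, because for $r\geq1$
$$r^{-1}\|(\pi(N_z)-I)\pi(D_r)y_0\|\le\|(\pi(N_{z/r^2})-I)y_0\|,$$
and the right side tends to $0$. For every $t>0$,
$$\|\pi(D_t)y\|\le\liminf_lr_l^{-1}\|\pi(D_{tr_l})y_0\|\le t\|y_0\|.$$
Letting $t\to0$ and using (17) gives $\langle y,Q_-y\rangle=0$. By (17) again, $y$ is extremal.

So the closed space of extremal $\pi(N)$-fixed vectors is nonzero. It is invariant under the circle group $\pi(M_\theta)$, and therefore contains an eigenvector of that group. Lemma 6.1 gives a nonzero projection $\Pi$ that commutes with $\pi$ and whose range has spin $\frac12$ under $SU(2)$. Since $j\ne\frac12$, Schur's lemma gives $\Pi v=0$. Then $\Pi\Phi=0$, which contradicts the density of $\Phi\mathcal D$.

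This proves Step 1. By conjugation in $SU(2)$, also $r^{-1}\pi(D_{1/r})\to0$ weakly.

*Step 2: decay of the kernel.* For $p=A\cdot k_1$ and $q=B\cdot k_1$ put
$$\gamma(p,q)=(p_0q_0)^{-1/2}\,\|v^*\pi(A)^*\pi(B)v\|\le1 .$$
This does not depend on the choice of $A$ and $B$. Choose them so that $B=AD_r$ with $r^2=e^{s(p,q)}$. The matrix $n=A^{-1}\cdot k_1=(n_{ab})$ is positive, and
$$2p_0=n_{11}+n_{22},\qquad2q_0=r^{-2}n_{11}+r^2n_{22},\qquad|n_{12}|^2\le n_{11}n_{22}.$$
Hence
$$n_{11}\le2r\sqrt{p_0q_0},\qquad\max(n_{22},|n_{12}|)\le2r^{-1}\sqrt{p_0q_0}.$$

Expand $\pi(A)^*\pi(B)=Q(n)\pi(D_r)$ linearly in $n$, and use (17) for the term with $n_{11}$. This gives
$$\gamma(p,q)\le\frac2r\Big(\|v^*\pi(D_{1/r})^*Q_-v\|+\|v^*Q_+\pi(D_r)v\|+\sum_{a=1}^2\|v^*Q(\sigma_a)\pi(D_r)v\|\Big).$$
The right side depends only on $r$. It tends to $0$ by Step 1, because $\dim\mathfrak h<\infty$. So there is a nonincreasing function $\delta\le1$, vanishing at infinity, with $\gamma(p,q)\le\delta(\sinh s(p,q))$.

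*Step 3: the Schur test.* In the notation of Proposition 5.1,
$$T(\{0\}\times\{|\mathbf x|\le R\})\le e\,V^*e^{-|\mathbf x|^2/R^2}V .$$
On $L^2(\mathbb R^3,\mathfrak h)$, the operator $V^*e^{-|\mathbf x|^2/R^2}V$ has an integral kernel of norm $\gamma(p,q)\,R^3\mathcal G(R(\mathbf q-\mathbf p))$. Here $\mathcal G$ is a fixed radial Gaussian probability density.

Let $\mathbf k_\perp$ be the component of $\mathbf k=\mathbf q-\mathbf p$ orthogonal to an axis through $\mathbf 0$ and $\mathbf p$. Boosting $p$ to rest along this axis shows that $\sinh s(p,q)\ge|\mathbf k_\perp|$. The Schur test therefore gives
$$\|T(\{0\}\times\{|\mathbf x|\le R\})\|\le e\int\delta(|\mathbf k_\perp|/R)\,\mathcal G(\mathbf k)\,d^3k .$$
The integral does not depend on the axis. It tends to $0$ as $R\to0$ by dominated convergence. ∎

## 8. Proof of Theorem D

### Step 1. Every covariant AL has a causal kernel

Let $\mathcal J(p,q)\in\mathbb C^4$ be a continuous kernel on the unit mass shell such that
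$$\mathcal J(A\cdot p,A\cdot q)=A\cdot\mathcal J(p,q),\qquad(p-q)\cdot\mathcal J(p,q)=0.\tag{18}$$
For $p\ne q$, the stabilizer of the pair rotates the plane orthogonal to $p$ and $q$. So $\mathcal J(p,q)$ is a combination of $p+q$ and $p-q$. The second condition in (18) removes $p-q$. Since $G$ is transitive on pairs with given $s$,
$$\mathcal J(p,q)=\tfrac12(p+q)\,g(s)\tag{19}$$
for a continuous function $g$ on $[0,\infty)$.

Now let $T$ be a covariant AL of $W^{1,0}$. Here $v$ is a vector. Put $u(A\cdot k_1)=\pi(A)v$, and define $\mathcal J$ by $n\cdot\mathcal J(p,q)=\langle u(p),Q(n)u(q)\rangle$. The first condition in (18) follows from (15). The second follows from $\operatorname{div}J_f(0)=0$ for all $f\in\mathcal D$.

Thus $\langle u(p),u(q)\rangle=\frac12(p_0+q_0)g(s)$. By (6), $g$ is causal. By (7), $T$ satisfies (1) with $g$ in place of $g_\mu$.

### Step 2. The kernel determines the AL

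By covariance, $g$ determines $T$ on all spacelike hyperplanes. Let $\tau$ be 1-Lipschitz, and let $\tau'$ be the minimum of finitely many affine functions of slope less than $1$. The exchange identity (2), applied to $\min(\tau,\tau')$ and $\tau'$, gives
$$T(\Gamma_\tau(\{\tau<\tau'\}))=T(\Gamma_{\tau'}(\{\tau<\tau'\})).$$
The set on the right is a finite disjoint union of Borel subsets of spacelike hyperplanes. So $g$ determines the left side.

As $\tau'$ varies, the sets $\{\tau<\tau'\}$ form a family closed under finite intersections. They generate the Borel $\sigma$-algebra of $\mathbb R^3$, since all functions $\tau(\mathbf x)-\mathbf b\cdot\mathbf x$ with $|\mathbf b|<1$ are measurable for the $\sigma$-algebra they generate. By the uniqueness theorem for probability measures, $g$ determines $T$ on $\Gamma_\tau$.

### Step 3. Every causal function is some $g_\mu$

Let $g$ be causal. Write $\frac12(p_0+q_0)g(s)=\langle u(p),u(q)\rangle$ with a continuous Hilbert space valued function $u$. Hermitian symmetry shows that $g$ is real, and the Cauchy–Schwarz inequality gives $|g|\le1$.

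We first show that $I(s)=\int_0^s|g(t)|\sinh t\,dt$ is bounded, using a spherical average (compare [5]). Let $\bar u$ be the average of $u(q)$ over the sphere $q_0=\cosh s$. For independent uniform points $q,q'$ of this sphere, $q\cdot q'$ is uniform on $[1,\cosh2s]$. Hence
$$\cosh^4(s/2)\,g(s)^2=|\langle u(k_1),\bar u\rangle|^2\le\|\bar u\|^2\le\frac{\cosh s}{2\sinh^2s}\,I(2s).$$
It follows that
$$I'(s)\le2e^{-s/2}\,I(2s)^{1/2}.$$
Starting from $I=O(e^s)$, three applications of this inequality give $I=O(e^{s/2})$, then $I=O(1+s)$, and then $I=O(1)$.

Next we take an Abel transform. By Lorentz invariance and a limit, $(n\cdot p+n\cdot q)g(s)$ is positive semidefinite for every $n$ in the closed forward cone. Parametrize the mass shell by $p=N_z\cdot\operatorname{diag}(e^t,e^{-t})$. Then
$$k_0\cdot p=e^{-t},\qquad p\cdot p'=\cosh(t-t')+\tfrac12e^{-t-t'}|z-z'|^2 .$$
Taking $n=k_0$ shows that $\cosh(\frac{t-t'}2)\,g(s)$ is a positive semidefinite kernel in the variables $(t,z)$. It is integrable in $z-z'$ because $I$ is bounded.

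Integrate $z$ and $z'$ over a disc, divide by its area, and let its radius tend to infinity. The limit is the positive semidefinite kernel $2\pi e^{t+t'}F(t-t')$, where
$$F(t)=\cosh(t/2)\int_{|t|}^\infty g(s)\sinh s\,ds .$$
By Bochner's theorem, $F(t)=\int\cos(\lambda t)\,d\mu_0(\lambda)$ for a finite positive measure $\mu_0$ on $[0,\infty)$. Since $g(0)=1$,
$$F(t)=F(0)-\big(1-\tfrac14F(0)\big)\tfrac{t^2}2+o(t^2).$$
So $\int\lambda^2d\mu_0=1-\frac14F(0)$, and $d\mu=(\lambda^2+\frac14)\,d\mu_0$ is a probability measure. Moreover, $F$ is $C^2$ and $\frac14F-F''=\int\cos(\lambda t)\,d\mu$.

For $t\ge0$, the definition of $F$ gives
$$\cosh^2(t/2)\sinh t\;g(t)=\tfrac12\sinh(t/2)F(t)-\cosh(t/2)F'(t).$$
The right side vanishes at $0$ and has derivative $\cosh(t/2)(\frac14F-F'')$. Hence $g=g_\mu$. The function $g_\mu$ determines $\int\cos(\lambda t)\,d\mu$ by differentiation, and so it determines $\mu$.

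### Step 4. Every $g_\mu$ comes from a covariant AL

For $\lambda\ge0$, let $U_\lambda$ be the principal series representation $(U_\lambda(A)\phi)(\zeta)=\phi(A^{-1}\zeta)$ on the functions on $\mathbb C^2\setminus\{0\}$ that satisfy
$$\phi(a\zeta)=a|a|^{-3+2i\lambda}\phi(\zeta)\qquad(a\in\mathbb C^\times).$$
The norm is that of $L^2(S^3)$ with normalized measure. The representation is unitary because $|\phi|^2$ is homogeneous of degree $-4$. Restriction to $S^3$ identifies all the carrier spaces with one Hilbert space $\mathcal K_*$.

Regard a point $p$ of the unit mass shell as a positive matrix of determinant $1$. Define $\psi_\lambda(p)\in\mathbb C^4\otimes\mathcal K_*$ by
$$\psi_\lambda(p)(\zeta)=2^{-1/2}\,(\zeta^*p^{-1}\zeta)^{-3/2+i\lambda}\,(\zeta,\ p^{-1}\zeta).$$
Since $p^{-1}=p_0-\mathbf p\cdot\boldsymbol\sigma$, direct substitution gives
$$(\boldsymbol\alpha\cdot\mathbf p+\beta)\psi_\lambda(p)=p_0\psi_\lambda(p),\qquad\big((A\oplus A^{*-1})\otimes U_\lambda(A)\big)\psi_\lambda(p)=\psi_\lambda(A\cdot p).\tag{20}$$
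So the kernel $\big(\langle\psi_\lambda(p),\psi_\lambda(q)\rangle,\langle\psi_\lambda(p),\boldsymbol\alpha\psi_\lambda(q)\rangle\big)$ satisfies (18), and has the form (19).

To find its function $g$, take $p=k_1$ and $q=\operatorname{diag}(e^s,e^{-s})$. For $\zeta$ uniform on $S^3$, the variable $y=\zeta^*q^{-1}\zeta$ is uniform on $[e^{-s},e^s]$. Therefore
$$\cosh^2(s/2)\,g(s)=\frac1{4\sinh s}\int_{e^{-s}}^{e^s}y^{-3/2+i\lambda}(1+y)\,dy=\frac1{\sinh s}\int_0^s\cosh(t/2)\cos(\lambda t)\,dt .$$
Thus $g=g_{\delta_\lambda}$. In particular, $\|\psi_\lambda(p)\|^2=p_0$.

By Plancherel's theorem and (20), the map
$$(V_\lambda f)(x)=(2\pi)^{-3/2}\int e^{-ip\cdot x}\psi_\lambda(p)f(p)\,d\nu(p)$$
is an isometry that intertwines $W^{1,0}$ with $W^D_1\otimes U_\lambda$. It is strongly continuous in $\lambda$. Hence
$$T_\mu(\Delta)=\int V_\lambda^*\big(T_1^D(\Delta)\otimes I\big)V_\lambda\,d\mu(\lambda)$$
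is a covariant AL of $W^{1,0}$. It satisfies (1) and is affine in $\mu$.

By Step 1, each $g_\mu$ is therefore causal. Steps 1–3 show that every covariant AL of $W^{1,0}$ equals $T_\mu$ for exactly one $\mu$. ∎

## References

1. D. P. L. Castrigiano, *Achronal localization, representations of the causal logic for massive systems*, Lett. Math. Phys. **115** (2025), 25; arXiv:2408.08082.
2. D. P. L. Castrigiano, C. De Rosa, V. Moretti, *Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson*, arXiv:2501.12699.
3. D. P. L. Castrigiano, C. De Rosa, V. Moretti, *Representation of the causal logic for the Dirac system and the electron*, arXiv:2607.21266.
4. D. P. L. Castrigiano, *Dirac and Weyl fermions – the only causal systems*, arXiv:1711.06556.
5. D. P. L. Castrigiano, *Causal localizations of the massive scalar boson*, Lett. Math. Phys. **114** (2024), 2.
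6. C. De Rosa, V. Moretti, *Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties*, Lett. Math. Phys. **114** (2024), 72.
7. B. Gerlach, D. Gromes, J. Petzold, *Konstruktion definiter Ausdrücke für die Teilchendichte des Klein-Gordon-Feldes*, Z. Phys. **204** (1967), 1–11.
8. S. Weinberg, E. Witten, *Limits on massless particles*, Phys. Lett. B **96** (1980), 59–62.
9. U. Cattaneo, *On Mackey's imprimitivity theorem*, Comment. Math. Helv. **54** (1979), 629–641.
10. G. B. Folland, *A Course in Abstract Harmonic Analysis*, 2nd ed., CRC Press, 2016.
11. B. Thaller, *The Dirac Equation*, Springer, 1992.
12. R. Howe, C. C. Moore, *Asymptotic properties of unitary representations*, J. Funct. Anal. **32** (1979), 72–96.
13. W. Cegła, A. Z. Jadczyk, *Causal logic of Minkowski space*, Commun. Math. Phys. **57** (1977), 213–217.
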